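\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}

\title{On tensor-decomposable persistence modules\\ over products of posets}
\author{Claude}
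\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Botnan, Lebovici and Oudot proved that a persistence module over a product of two finite chains is a direct sum of rectangle modules exactly when it is weakly exact on every square. We ask (a) what becomes of this theorem when the chains are replaced by arbitrary posets, and (b) which of the tests are really needed. We answer both questions for pointwise finite-dimensional modules over a product of any finite number of posets, with no finiteness or countability assumption on the posets. Over an algebraically closed field, such a module is a direct sum of external tensor products if and only if the cubes formed by matrices of its structure maps are rectangle-decomposable. The criterion has a form valid over every field, and it characterizes rectangle-decomposability over arbitrary products. We then determine all the sufficient families of tests: there is one indispensable test for each tuple of non-projective finitely presented indecomposables. Special cases include a rectangle decomposition theorem for products of zigzags and an ungraded version of the original theorem. They also show that no square can be omitted from the original theorem.
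\end{abstract}

\section{Introduction}

Fix a field $\kk$. A \emph{persistence module}, or simply a \emph{module}, over a poset $P$ is a functor $M$ from $P$ to $\kk$-vector spaces. We write $M_p$ for its spaces and $\rho_p^q\colon M_p\to M_q$ for its structure maps. It is \emph{pointwise finite-dimensional} (pfd) if every $M_p$ has finite dimension. An \emph{interval} is a non-empty convex connected subset $I\subseteq P$. The \emph{interval module} $\kk_I$ has the space $\kk$ at the points of $I$, identity maps between them, and zero spaces elsewhere. Its endomorphism ring is $\kk$.

\begin{remark}\label{rem:KS}
Every pfd module over a poset, or over a small category, is a direct sum of indecomposables with local endomorphism rings \cite[Thm.~1.1]{BCB}. By Azumaya's theorem \cite{Azu}, each indecomposable summand is isomorphic to a term of any such decomposition. In particular, an indecomposable summand of a pfd direct sum $\bigoplus_j L_j$ is a summand of some $L_j$. We use these facts freely.
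\end{remark}

Over a \emph{chain}, that is, a totally ordered set, all pfd modules are direct sums of interval modules \cite{CB,BCB}. The same is true over a \emph{finite zigzag}, a poset whose Hasse diagram is a finite path \cite{Gab}. Over a product $P_1\times\dots\times P_d$ there is in general no such classification, and one looks for criteria that recognize the well-behaved modules. Call \emph{rectangle} a product $I_1\times\dots\times I_d$ of intervals. A module is \emph{rectangle-decomposable} if it is a direct sum of interval modules supported on rectangles.

Botnan, Lebovici and Oudot \cite{BLO1} proved that a pfd module over a product of two finite chains is rectangle-decomposable if and only if its restrictions to all squares $\{s_1\le t_1\}\times\{s_2\le t_2\}$ are. For a commutative square of vector spaces, with $a$ standing for either horizontal map and $b$ for either vertical map, they showed that rectangle-decomposability amounts to the \emph{weak exactness} equations
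\begin{equation}\label{eq:we}
\Ima (ab)=\Ima a\cap \Ima b,\qquad \Ker (ab)=\Ker a+\Ker b .
\end{equation}
In \cite{BLO2} they extended their theorem to two chains in which every interval has a countable coinitial subset, and conjectured that this assumption is superfluous. The smaller class of block-decomposable modules is characterized on squares in \cite{CO,BCB}, and on cubes in any number of parameters in \cite{LLO}. In all these theorems the factors are totally ordered. The next example shows why.

\begin{example}\label{ex:zigzag}
Let $P_1$ be the zigzag $p<q>p'$, let $P_2=\{0<1\}$, and consider the module on the left.
\[
\begin{tikzcd}[column sep=3em,row sep=2.5em]
\kk \ar[r,"\binom10"] & \kk^2 & \kk \ar[l,"\binom01"'] & & \kk\oplus\kk \ar[r,"\mathrm{id}"] & \kk^2\\
0 \ar[r]\ar[u] & \kk \ar[u,"\binom11"'] & 0 \ar[l]\ar[u] & & 0\ar[r]\ar[u] & \kk \ar[u,"\binom11"']
\end{tikzcd}
\]
Both of its squares satisfy \eqref{eq:we}. Yet it is indecomposable, as it encodes three distinct lines in a plane. The obstruction appears when the two outer columns are added together. This gives the square on the right, whose horizontal maps are $(\rho_p^q\ \ \rho_{p'}^q)$, and which violates \eqref{eq:we}.
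\end{example}

The example suggests testing on matrices of structure maps. A \emph{matrix over $P$} is a finite scalar matrix $\alpha=(a_{ji})$ whose columns are labelled by points $p_i\in P$ and whose rows are labelled by points $q_j\in P$, with $a_{ji}=0$ unless $p_i\le q_j$. It may have no rows or no columns. On a module $U$ over $P$ it induces the linear map
\[
U[\alpha]=\big(a_{ji}\,\rho_{p_i}^{q_j}\big)\colon\ \bigoplus_i U_{p_i}\longrightarrow\bigoplus_j U_{q_j},
\]
which we regard as a module over $\two=\{0<1\}$. Now let $M$ be a module over $P_1\times\dots\times P_d$, and let $\bal=(\alpha_1,\dots,\alpha_d)$ consist of one matrix over each factor. Applying $\alpha_i$ in the $i$-th variable, for each $i$, yields a module $M[\bal]$ over $\two^d$, which we call a \emph{matrix cube} of $M$. The $1\times1$ matrices with entry $1$ give the restrictions to ordinary cubes.

\begin{definition}
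A module is \emph{completely weakly exact} if all its matrix cubes are rectangle-decomposable. For $d=2$ this means that \eqref{eq:we} holds in all matrix squares.
\end{definition}

A rectangle module is the simplest instance of an (external) \emph{tensor product} $U_1\boxtimes\dots\boxtimes U_d$. Here $U_i$ is a module over $P_i$, and the space at $t$ is $(U_1)_{t_1}\otimes\dots\otimes(U_d)_{t_d}$. We call a pfd module \emph{tensor-decomposable} if each of its indecomposable summands is a direct summand of a tensor product of pfd modules. The \emph{line} $M^{i,t}$ is the module over $P_i$ obtained from $M$ by freezing all coordinates of $t$ except the $i$-th.

\medskip
\noindent\textbf{Contributions.} We remove the assumption of total order from the theorem of \cite{BLO1}, and we show that the resulting list of tests cannot be shortened.

\begin{itemize}
\item In Sections~\ref{sec:cubes}--\ref{sec:proof} we prove our structure theorem.

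\begin{theorem}\label{thm:main}
Let $M$ be a pfd module over a product of $d$ arbitrary posets.
\begin{enumerate}
\item Over any field, $M$ is rectangle-decomposable if and only if it is completely weakly exact and its lines are interval-decomposable.
\item If $\kk$ is perfect, $M$ is tensor-decomposable if and only if it is completely weakly exact. Over any field, $M$ is tensor-decomposable if and only if $M\otimes_\kk\bar\kk$ is completely weakly exact over the algebraic closure $\bar\kk$.
\item If $\kk$ is algebraically closed, $M$ is completely weakly exact if and only if it is a direct sum of tensor products of indecomposable modules.
\end{enumerate}
Items 2 and 3 also hold for products of arbitrary small categories.
\end{theorem}

\item In Section~\ref{sec:optimal} we determine which matrices are needed. A matrix $\alpha$ over $P$ is a presentation of a module $\Coker\alpha$, with columns as generators and rows as relations. Let $\X(P)$ be the set of isomorphism classes of non-projective finitely presented indecomposable modules over $P$. Call a family $\mathcal F$ of $d$-tuples of matrices \emph{sufficient} if a pfd module $M$ is tensor-decomposable whenever $M[\bal]$ is rectangle-decomposable for all $\bal\in\mathcal F$.

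\begin{theorem}\label{thm:optimal}
Let $d\ge2$, and suppose that in each poset $P_i$ every point is comparable to another point. Suppose also that $\kk$ is perfect, or that each $P_i$ is a chain or a finite zigzag. Then $\mathcal F$ is sufficient if and only if, for every $(X_1,\dots,X_d)\in\prod_i\X(P_i)$, there is $\bal\in\mathcal F$ such that $X_i$ is a summand of $\Coker\alpha_i$ for all $i$.
\end{theorem}

We deduce exactly which families of product subposets detect tensor-decomposability. This answers, for that class, the main question posed in \cite{BLO2} for classes of interval modules. For connected factors, ordinary cubes suffice only when all the factors are chains.

\item In Section~\ref{sec:cases} we specialize. For chains, Theorem~\ref{thm:main} contains the characterizations of \cite{BLO1,BLO2} and the conjecture of \cite{BLO2}, and Theorem~\ref{thm:optimal} shows that every single square is needed. For zigzags we obtain an explicit irredundant criterion. For commuting nilpotent operators we obtain an ungraded version of \cite{BLO1}.

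\item In Appendix~\ref{app:hyp} we show that the assumptions on dimensions and on the field in Theorem~\ref{thm:main} cannot be dropped.
\end{itemize}

Our tools are classical. Testing with matrices is the idea behind purity and matrix subgroups; see the survey \cite{HZ}. The multiplicity spaces of Section~\ref{sec:proof} come from Auslander's functorial approach \cite{ARS}, and they play the role of the counting functors of \cite{CB,CO,BLO2}. The counterexamples of Section~\ref{sec:optimal} are built from almost split morphisms \cite{Aus,ARS}, whose tensor products were studied for another purpose in \cite{Pas}.

\section{Matrix cubes and regular morphisms}\label{sec:cubes}

In Sections~\ref{sec:cubes}--\ref{sec:proof} the $P_i$ may be small categories, and a \emph{point} is an object. For a point $p$ of $P$, let $F(p)$ be the free module on one generator at $p$, so that $\Hom(F(p),U)=U_p$. A matrix over $P$ is a morphism $\alpha\colon F_1\to F_0$ between finite direct sums of such modules, and $U[\alpha]$ is the induced map $\Hom(F_0,U)\to\Hom(F_1,U)$. For posets this is the definition given above, with $F_0=\bigoplus F(p_i)$ and $F_1=\bigoplus F(q_j)$. Note that
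\begin{equation}\label{eq:ker}
\Ker U[\alpha]=\Hom(\Coker\alpha,U).
\end{equation}
The cube $M[\bal]$ is exact in $M$ and additive in each $\alpha_i$. Up to isomorphism, it depends only on the isomorphism classes of the arrows $\alpha_i$. Moreover,
\begin{equation}\label{eq:tensor}
(U_1\boxtimes\dots\boxtimes U_d)[\bal]=U_1[\alpha_1]\boxtimes\dots\boxtimes U_d[\alpha_d].
\end{equation}
By Remark~\ref{rem:KS}, tensor-decomposability passes to summands, to pfd direct sums, and to restrictions to products of full subcategories. Every linear map is a direct sum of interval modules over $\two$. Hence over $\two^d$ the notions of tensor-decomposability and rectangle-decomposability coincide, and \eqref{eq:tensor} gives the easy half of the theorem.

\begin{lemma}\label{lem:easy}
Tensor-decomposable modules are completely weakly exact.\qed
\end{lemma}

A morphism $f\colon L\to L'$ of modules over $Q$ is \emph{regular} if $fgf=f$ for some morphism $g\colon L'\to L$. Its kernel and image are then direct summands. Regard $f$ as a module over $\two\times Q$. Regularity passes to direct sums and to summands, and $\ell\boxtimes W$ is regular for every linear map $\ell$ and every module $W$ over $Q$. So \emph{a morphism that is tensor-decomposable as a module over $\two\times Q$ is regular}.

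\begin{lemma}\label{lem:regular}
Let $u\colon L\to L_1$ and $v\colon L\to L_2$ be morphisms. If $u$ and $w=(u,v)\colon L\to L_1\oplus L_2$ are regular, then $v(\Ker u)$ is a summand of $L_2$.
\end{lemma}

\begin{proof}
Choose $g$ with $wgw=w$, and let $g_2$ be its restriction to $L_2$. Let $e$ be an idempotent endomorphism of $L$ with image $\Ker u$. For $x\in\Ker u$, the element $x'=g_2vx=gwx$ satisfies $wx'=wx$. Thus $x'\in\Ker u$ and $vx'=vx$. It follows that $veg_2$ maps $L_2$ into $v(\Ker u)$ and is the identity on $v(\Ker u)$.
\end{proof}

\section{Reduction to finite subgrids}\label{sec:finite}

A \emph{finite subgrid} is a product of full subcategories $Q_i\subseteq P_i$ with finitely many points each. For a module $M$ and a point $t$, set
\[
T^t(M)=M^{1,t}\boxtimes\dots\boxtimes M^{d,t}.
\]

\begin{lemma}\label{lem:finite}
For a pfd module $M$, the following are equivalent.
\begin{enumerate}
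\item[(a)] $M$ is tensor-decomposable.
\item[(b)] For every $t$, the identity of $M_t$ is a finite sum of maps $g_tf_t$, where $f\colon M\to T^t(M)$ and $g\colon T^t(M)\to M$ are morphisms.
\item[(c)] The restriction of $M$ to every finite subgrid is tensor-decomposable.
\end{enumerate}
In this case, every indecomposable summand $N$ of $M$ with $N_t\neq0$ is a summand of $T^t(M)$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $N$ be an indecomposable summand with $N_t\ne0$. It is a summand of some $U_1\boxtimes\dots\boxtimes U_d$, and by Remark~\ref{rem:KS} we may take the $U_i$ indecomposable. The line $N^{i,t}$ is a non-zero summand of a finite sum of copies of $U_i$. So $U_i$ is a summand of $N^{i,t}$, hence of $M^{i,t}$. Therefore $N$ is a summand of $T^t(M)$, which proves the last assertion. Summing over the finitely many terms of a decomposition of $M$ that are non-zero at $t$ gives (b).

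(b)$\Rightarrow$(a). Let $N$ be an indecomposable summand, with inclusion $\iota$ and projection $\pi$, and choose $t$ with $N_t\neq 0$. The endomorphism $\theta=\sum\pi gf\iota$ is the identity at $t$, so $1-\theta$ is not invertible. As $\End(N)$ is local, $\theta$ is invertible, and then so is one of the terms $\pi gf\iota$. Thus $N$ is a summand of $T^t(M)$.

We have already noted that (a)$\Rightarrow$(c).

(c)$\Rightarrow$(b). Let $L,L'$ be pfd modules. For a finite subgrid $Q\ni t$, let $H_Q\subseteq\Hom_\kk(L_t,L'_t)$ be the space of $t$-components of morphisms $L|_Q\to L'|_Q$. These finite-dimensional spaces decrease as $Q$ grows, so they are constant for all $Q$ containing some $Q_0$.

Every $h\in H_{Q_0}$ is the $t$-component of a morphism $f\colon L\to L'$. Indeed, naturality and the condition $f_t=h$ form a system of linear equations in the matrix entries of the components of $f$. Each equation involves finitely many unknowns, and each finite subsystem is solvable. The right-hand sides therefore define a linear form on the span of the left-hand sides, and any extension of this form to the span of all the unknowns is a solution.

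Now choose $Q$ large enough for both pairs $(M,T^t(M))$ and $(T^t(M),M)$. Since $T^t(M)|_Q=T^t(M|_Q)$, condition (b) for $M|_Q$ at $t$ gives condition (b) for $M$ at $t$.
\end{proof}

\begin{corollary}\label{cor:field}
Let $K/\kk$ be a field extension. A pfd module $M$ is tensor-decomposable if and only if $M\otimes_\kk K$ is tensor-decomposable over $K$.
\end{corollary}

\begin{proof}
By (c) we may assume that there are finitely many points. Spaces of morphisms then commute with extension of scalars. Condition (b) asks whether a vector lies in a certain subspace, and both the vector and the subspace commute with this extension.
\end{proof}

\section{Decomposition of completely weakly exact modules}\label{sec:proof}

Consider a pfd module over a category with finitely many points. Call it \emph{residually separable} if $\End(U)/\rad\End(U)$ is a separable $\kk$-algebra for each of its indecomposable summands $U$. This is automatic when $\kk$ is perfect. It also holds when these division algebras all equal $\kk$, for instance when the module is interval-decomposable. We will deduce Theorem~\ref{thm:main} from the following statement.

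\begin{theorem}\label{thm:master}
Let $M$ be a completely weakly exact pfd module over a product of small categories. Suppose that the lines of its restrictions to finite subgrids are residually separable. Then $M$ is tensor-decomposable.
\end{theorem}

\subsection{Splitting off one factor}

For a module $M$ over $P\times Q$, write $M^q=M_{(-,q)}$, a module over $P$. We call the modules $M_{(p,-)}$ over $Q$ the \emph{slices} of $M$. For a matrix $\alpha$ over $P$, applying $\alpha$ in the first variable gives a morphism $M[\alpha]$ between finite direct sums of slices.

\begin{proposition}\label{prop:one}
Let $P$ and $Q$ have finitely many points, and let $M$ be a pfd module over $P\times Q$. Suppose that every $M^q$ is residually separable, and that $M[\alpha]$ is regular for every matrix $\alpha$ over $P$. Then $M$ is a summand of a finite direct sum of modules $U\boxtimes V$, where $U$ is pfd and $V$ is a summand of a finite direct sum of slices.
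\end{proposition}

The rest of this subsection is the proof. For a pfd module $U$ over $P$, let $H(U)$ be the module $q\mapsto\Hom(U,M^q)$ over $Q$. Choose an epimorphism $F_0\to U$ with $F_0$ free and finitely generated. Then $H(F_0)$ is a finite sum of slices, and $H(U)\subseteq H(F_0)$ is cut out by the relations of $U$. Finitely many relations suffice, because $H(F_0)$ has finite total dimension. So $H(U)=\Ker M[\alpha]$ for some matrix $\alpha\colon F_1\to F_0$. In particular, $H(U)$ is a summand of $H(F_0)$.

\begin{claim}\label{cl:image}
For every morphism $h\colon U\to U'$ of pfd modules over $P$, the image of $H(h)\colon H(U')\to H(U)$ is a summand of $H(U)$.
\end{claim}

\begin{proof}
Choose $F_0\to U$ as above, and similarly $F_0'\to U'$ and $\alpha'\colon F_1'\to F_0'$. Lift $h$ to a matrix $\eta\colon F_0\to F_0'$. Inside $H(F_0)$, the image of $H(h)$ is $M[\eta](\Ker M[\alpha'])$. The morphism $(M[\alpha'],M[\eta])$ is induced by the matrix $(\alpha'\ \eta)\colon F_1'\oplus F_0\to F_0'$, so it is regular, as is $M[\alpha']$. By Lemma~\ref{lem:regular}, the image is a summand of $H(F_0)$. It is therefore a summand of the intermediate submodule $H(U)$.
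\end{proof}

From now on, $U$ runs through the finitely many isomorphism classes of indecomposable summands of the modules $M^q$. Let $R(U)_q\subseteq H(U)_q$ be the set of morphisms $U\to M^q$ that are not split monomorphisms. This is a subspace because $\End(U)$ is local, and it is stable under composition on both sides. Thus $R(U)$ is a submodule of $H(U)$. Put $V_U=H(U)/R(U)$.

\begin{claim}\label{cl:radical}
$R(U)$ is a summand of $H(U)$.
\end{claim}

\begin{proof}
Let $h\colon U\to\bigoplus_q(M^q)^{r_q}$ be a morphism whose components form a basis of $R(U)_q$ for each $q$. Every element of $R(U)$ factors through $h$. Conversely, a morphism $U\to M^q$ that factors through $h$ is a sum of composites of these components, so it lies in $R(U)_q$. Hence $R(U)=\Ima H(h)$, and Claim~\ref{cl:image} applies.
\end{proof}

So the projection $H(U)\to V_U$ has a section $\sigma$. Let $D_U=\End(U)/\rad\End(U)$, a separable algebra. By Wedderburn's principal theorem, the quotient map $\End(U)\to D_U$ has an algebra section. By separability there is an element $\sum_l a_l\otimes b_l\in D_U\otimes_\kk D_U$ with
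\[
\sum_l a_lb_l=1,\qquad \sum_l ca_l\otimes b_l=\sum_l a_l\otimes b_lc\quad\text{for all }c\in D_U.
\]
See \cite[Ch.~10--11]{Pie} for both facts. Regard $D_U$ as a subalgebra of $\End(U)$. It then acts on the right on $H(U)$ and $V_U$ by precomposition, and
\[
\sigma_U(v)=\sum_l\sigma(va_l)\,b_l
\]
is a $D_U$-linear section of $H(U)\to V_U$. (When $D_U=\kk$, one simply has $\sigma_U=\sigma$.) Let $V_U\otimes_{D_U}U$ denote the module $(p,q)\mapsto (V_U)_q\otimes_{D_U}U_p$. We obtain a morphism of modules over $P\times Q$,
\[
\Phi\colon\bigoplus_U V_U\otimes_{D_U}U\longrightarrow M,\qquad v\otimes u\longmapsto\sigma_U(v)(u).
\]

\begin{claim}
$\Phi$ is an isomorphism.
\end{claim}

\begin{proof}
Fix $q$ and write $M^q=\bigoplus_U U^{m_U}$. The classes of the inclusions of the $m_U$ copies of $U$ form a $D_U$-basis of $(V_U)_q$. These bases identify the source of $\Phi$, restricted to $P\times\{q\}$, with $M^q$. On each copy of $U$, the map $\Phi$ then differs from the inclusion by an element of $R(U)_q$. So it is the identity of $M^q$ plus an element of $\rad\End(M^q)$, and it is invertible.
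\end{proof}

Finally, the quotient map $U\boxtimes V_U\to V_U\otimes_{D_U}U$ has the section $v\otimes u\mapsto\sum_l b_lu\otimes va_l$. The module $V_U$ is a summand of $H(U)$, hence of a finite sum of slices. This proves Proposition~\ref{prop:one}.

\subsection{Proof of Theorem~\ref{thm:master}}

We may assume that $d\geq2$. Complete weak exactness passes to subgrids, so by Lemma~\ref{lem:finite} we may also assume that each $P_i$ has finitely many points. We prove the following by descending induction on $j$:
\begin{quote}
for all matrices $\alpha_1,\dots,\alpha_j$, the module $M[\alpha_1,\dots,\alpha_j]$ over $\two^j\times P_{j+1}\times\dots\times P_d$ is tensor-decomposable.
\end{quote}
The case $j=d$ is the hypothesis, and the case $j=0$ is the conclusion.

Assume the statement for some $j\ge1$, and let $N=M[\alpha_1,\dots,\alpha_{j-1}]$. Regard $N$ as a module over $P_j\times Q$, where $Q$ is the product of its $d-1$ other factors. Each $N^q$ is a finite direct sum of lines of $M$, so it is residually separable. For each matrix $\alpha$ over $P_j$, the module $N[\alpha]$ is tensor-decomposable by induction, so it is a regular morphism of modules over $Q$. Taking for $\alpha$ the identity of $F(p)$, and restricting to one of the two faces, shows that every slice $N_{(p,-)}$ is tensor-decomposable with respect to the $d-1$ factors of $Q$.

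By Proposition~\ref{prop:one}, $N$ is thus a summand of a finite sum of modules $U\boxtimes V$ with $V$ tensor-decomposable. So $N$ is tensor-decomposable, which completes the induction.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Item 1.} Rectangle modules are tensor products, and their lines are interval modules or zero. With Lemma~\ref{lem:easy}, this gives necessity. Conversely, the restriction of an interval module to a subposet is a direct sum of interval modules, so Theorem~\ref{thm:master} applies. By Lemma~\ref{lem:finite}, each indecomposable summand of $M$ is a summand of some $T^t(M)$. Since the lines are interval-decomposable, $T^t(M)$ is a direct sum of rectangle modules. Hence the summand is a rectangle module.

\emph{Item 2.} For perfect $\kk$, combine Lemma~\ref{lem:easy} and Theorem~\ref{thm:master}. For general $\kk$, apply this to $M\otimes_\kk\bar\kk$ and use Corollary~\ref{cor:field}.

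\emph{Item 3.} By Remark~\ref{rem:KS}, each indecomposable summand of a tensor-decomposable module is a summand of a tensor product of pfd indecomposables. Over an algebraically closed field such a product is indecomposable (Lemma~\ref{lem:indec} in Appendix~\ref{app:indec}). So item 3 follows from item 2.\qed

\section{Sufficient families of tests}\label{sec:optimal}

In this section the factors are posets. Every finitely presented module $X$ over a poset $P$ has a minimal presentation $\alpha_X$. We write $\gr(X)\subseteq P$ for the set of its labels, that is, the grades of the generators and relations of $X$. Call the matrices $0\to F(p)$, $F(p)\to0$ and $\mathrm{id}_{F(p)}$ \emph{trivial}.

Every matrix $\alpha$ is isomorphic to a direct sum of trivial matrices and of the matrices $\alpha_X$, where $X$ runs with multiplicity through the non-projective indecomposable summands of $\Coker\alpha$. This is the standard theory of minimal projective presentations \cite{ARS}, applied to the incidence algebra of the finite set of labels of $\alpha$. We say that $\alpha$ \emph{involves} $X\in\X(P)$ if $X$ is a summand of $\Coker\alpha$. For $p<q$, the $1\times1$ matrix $F(q)\to F(p)$ with entry $1$ is the minimal presentation of an element of $\X(P)$.

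\subsection{A module that fails a single test}

We first recall Auslander's construction of a right almost split morphism \cite{Aus}. We include it in order to see that it stays within pfd modules, even over an infinite poset.

\begin{lemma}\label{lem:AR}
Let $X\in\X(P)$. There are a pfd module $E$ and an epimorphism $\pi\colon E\to X$ such that a morphism $f\colon Z\to X$ factors through $\pi$ if and only if it is not a split epimorphism.
\end{lemma}

\begin{proof}
Let $\alpha\colon F_1\to F_0$ present $X$. For $F=\bigoplus_i F(p_i)$, put $\nu F=\bigoplus_i\kk_{\{q\,:\,q\le p_i\}}$. This is a pfd module, and $\Hom(Z,\nu F)\cong\Hom(F,Z)^*$ naturally in $Z$. By the Yoneda lemma, the transposes of the maps $Z[\alpha]$ come from a morphism $\nu F_1\to\nu F_0$. By \eqref{eq:ker}, a morphism $Z\to\nu F_0$ factors through $\nu F_1$ exactly when the corresponding linear form on $\Hom(F_0,Z)$ vanishes on $\Hom(X,Z)$.

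Choose a linear form $\lambda$ on $\Hom(F_0,X)$ that is non-zero on $\End(X)$ and zero on $\rad\End(X)$. It defines a morphism $X\to\nu F_0$. Let $E$ be the pullback of $X\to\nu F_0\leftarrow\nu F_1$, with projection $\pi$ to $X$. Then $f$ factors through $\pi$ if and only if $\lambda$ vanishes on $f\circ\Hom(X,Z)$. This is a right ideal of the local ring $\End(X)$. It is the whole ring if $f$ is a split epimorphism, and it lies in the radical otherwise. This proves the factorization property. Since $X$ is not projective, the epimorphism $F_0\to X$ factors through $\pi$, so $\pi$ is onto.
\end{proof}

\begin{proposition}\label{prop:single}
Let $\kk$ be any field, let $d\ge2$, and let $X_i\in\X(P_i)$ for each $i$. There is a pfd module $N$ over $P_1\times\dots\times P_d$ such that $N[\bal]$ fails to be rectangle-decomposable exactly when $\alpha_i$ involves $X_i$ for all $i$.
\end{proposition}

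\begin{proof}
Take $\pi_i\colon E_i\to X_i$ from Lemma~\ref{lem:AR}. Let $N$ be the kernel of the morphism
\[
\Sigma\colon\ \bigoplus_{i=1}^d X_1\boxtimes\dots\boxtimes E_i\boxtimes\dots\boxtimes X_d\ \longrightarrow\ X_1\boxtimes\dots\boxtimes X_d
\]
whose $i$-th component is induced by $\pi_i$. By exactness and \eqref{eq:tensor}, the cube $N[\bal]$ results from the same construction applied to the epimorphisms $\pi_i[\alpha_i]\colon E_i[\alpha_i]\to X_i[\alpha_i]$ of modules over $\two$. By \eqref{eq:ker} and Lemma~\ref{lem:AR}, the induced map
\begin{equation}\label{eq:onker}
\Ker E_i[\alpha_i]\longrightarrow\Ker X_i[\alpha_i]
\end{equation}
is onto if and only if $\alpha_i$ does not involve $X_i$.

\emph{Suppose that \eqref{eq:onker} is onto for some $i$.} The module $X_i[\alpha_i]$ is a direct sum of projective modules and of copies of $\kk_{\{0\}}$. Morphisms from $\kk_{\{0\}}$ are elements of the kernel, so $\pi_i[\alpha_i]$ has a section. Then $\Sigma[\bal]$ has a section too. Hence $N[\bal]$ is a summand of the source of $\Sigma[\bal]$, which is rectangle-decomposable.

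\emph{Suppose that \eqref{eq:onker} is onto for no $i$.} We claim that each $\pi_i[\alpha_i]$ has the projection $\kk_{\{0,1\}}\to\kk_{\{0\}}$ as a retract. Write $E_i[\alpha_i]$ as $a\colon A_0\to A_1$ and $X_i[\alpha_i]$ as $b\colon B_0\to B_1$, and let $\varpi\colon A_0\to B_0$ be the given surjection. Choose $x\in\Ker b$ outside $\varpi(\Ker a)$, and choose $e\in A_0$ with $\varpi e=x$. Choose a linear form $\varphi$ on $B_0$ with $\varphi(x)=1$ that vanishes on $\varpi(\Ker a)$. Then $\varphi\varpi=\psi a$ for some linear form $\psi$ on $A_1$. The vectors $e,\,ae,\,x$ define the inclusion of the retract, and the forms $\varphi\varpi,\,\psi,\,\varphi$ define the retraction. This proves the claim.

The construction of $N$ is functorial, so $N[\bal]$ has the summand
\[
N^0=\Ker\Big(\bigoplus_{i=1}^d\kk_{\{0,\epsilon_i\}}\to\kk_{\{0\}}\Big),
\]
where $\epsilon_1,\dots,\epsilon_d$ are the unit vectors of $\two^d$. We have $N^0_0=\{z\in\kk^d:\sum z_i=0\}$ and $N^0_{\epsilon_i}=\kk$, and all other spaces are zero. The maps $N^0_0\to N^0_{\epsilon_i}$ are the coordinate projections, which are onto because $d\ge2$. In a rectangle decomposition of $N^0$, each $\epsilon_i$ would therefore lie in a rectangle containing $0$. These $d$ rectangles would be distinct, since $N^0$ vanishes at $\epsilon_i+\epsilon_j$. But $\dim N^0_0=d-1$. So neither $N^0$ nor $N[\bal]$ is rectangle-decomposable.
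\end{proof}

\subsection{Proof of Theorem~\ref{thm:optimal}}

Suppose that some tuple $(X_1,\dots,X_d)$ is involved in no member of $\mathcal F$. The module of Proposition~\ref{prop:single} passes all the tests in $\mathcal F$ and fails the test $(\alpha_{X_1},\dots,\alpha_{X_d})$. By Lemma~\ref{lem:easy} it is not tensor-decomposable, so $\mathcal F$ is not sufficient.

Conversely, suppose that every tuple is involved in a member of $\mathcal F$, and let $M$ pass the tests in $\mathcal F$. Each cube $M[\alpha_{X_1},\dots,\alpha_{X_d}]$ is a summand of a tested cube, so it is rectangle-decomposable. By additivity, complete weak exactness will follow once we treat the tuples $\bal$ in which each $\alpha_i$ is trivial or of the form $\alpha_X$.

We use induction on the number of trivial matrices. Let $\alpha_i$ be trivial with label $p$. Replace it by the $1\times1$ matrix of a pair of distinct comparable points, one of which is $p$. The new cube is rectangle-decomposable by induction. The old cube is the tensor product of one of its faces with an interval module over $\two$, so it is rectangle-decomposable as well.

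Thus $M$ is completely weakly exact. We conclude by item 2 of Theorem~\ref{thm:main} if $\kk$ is perfect, and by item 1 if the factors are chains or finite zigzags.\qed

\subsection{Testing on subposets}

\begin{corollary}\label{cor:restr}
Under the assumptions of Theorem~\ref{thm:optimal}, let $\mathcal Q$ be a family of subposets of the form $Q_1\times\dots\times Q_d$. The following are equivalent.
\begin{enumerate}
\item A pfd module is tensor-decomposable whenever its restrictions to all members of $\mathcal Q$ are.
\item For every $(X_1,\dots,X_d)\in\prod_i\X(P_i)$, some member of $\mathcal Q$ contains $\gr(X_1)\times\dots\times\gr(X_d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, the restriction of $M$ to $\prod Q_i$ is tensor-decomposable exactly when $M$ passes all the tests in which $\alpha_i$ has its labels in $Q_i$ for each $i$. Some matrix with labels in $Q_i$ involves $X_i$ if and only if $\gr(X_i)\subseteq Q_i$. Now apply Theorem~\ref{thm:optimal}.
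\end{proof}

\begin{corollary}
Let $\kk$ be any field, let $d\ge2$, and let the $P_i$ be connected posets with at least two points. If one of them is not a chain, then some pfd module is not tensor-decomposable although all its restrictions to ordinary cubes are rectangle-decomposable.
\end{corollary}

\begin{proof}
Say that $P_1$ is not a chain. Being connected, it contains incomparable points $p,p'$ and a point $q$ comparable to both. Let $X_1$ be the cokernel of $F(p)\oplus F(p')\to F(q)$ if $q$ is below both, and of $F(q)\to F(p)\oplus F(p')$ if $q$ is above both, with all entries equal to $1$. In either case $\End(X_1)=\kk$ and the presentation is minimal. So $X_1\in\X(P_1)$, and no $1\times1$ matrix involves it. Choose any $X_i\in\X(P_i)$ for $i\geq2$, and apply Proposition~\ref{prop:single} and Lemma~\ref{lem:easy}.
\end{proof}

\section{Chains, zigzags and commuting operators}\label{sec:cases}

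In this section $\kk$ is any field and $d\ge2$. Over products of chains and finite zigzags, all lines of a pfd module are interval-decomposable. By Lemma~\ref{lem:easy} and Theorem~\ref{thm:main}, tensor-decomposability is then the same as rectangle-decomposability.

\subsection{Chains}

Over a chain, $\X(P)$ consists of the modules $\kk_{[s,t)}$ with $s<t$, which are presented by the $1\times1$ matrices $F(t)\to F(s)$. Theorem~\ref{thm:optimal} and Proposition~\ref{prop:single} therefore read as follows.

\begin{corollary}
Let $P_1,\dots,P_d$ be arbitrary chains with at least two points. A pfd module over their product is rectangle-decomposable if and only if its restrictions to all cubes $\prod_i\{s_i<t_i\}$ are. For each such cube, there is a pfd module whose restriction fails to be rectangle-decomposable on that cube and on no other.
\end{corollary}

For $d=2$, the first assertion is the theorem of \cite{BLO1} for finite chains, and in general it is the statement conjectured in \cite{BLO2} and quoted in the introduction of \cite{LLO}. The second assertion shows that even over $\mathbb R^2$ one cannot leave out a single square.

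\subsection{Zigzags}

Let $Z$ be a zigzag with $n$ points, and let $I\subseteq Z$ be an interval. The minimal presentation $\alpha_I$ of $\kk_I$ is the following matrix. Its columns are labelled by the minimal points of $I$. Each point of $I$ that lies above two of these labels a row, with entries $1$ and $-1$ in the two corresponding columns. Each point outside $I$ that covers a point of $I$ labels a row, with entry $1$ in the column of the unique minimal point of $I$ below it.

The module $\kk_I$ is projective exactly when $I$ is one of the $n$ principal upsets. Call the other $\binom n2$ intervals \emph{non-projective}. Theorem~\ref{thm:optimal} gives:

\begin{corollary}
Let $Z_1,\dots,Z_d$ be finite zigzags with at least two points. A pfd module $M$ over their product is rectangle-decomposable if and only if $M[\alpha_{I_1},\dots,\alpha_{I_d}]$ is rectangle-decomposable for all non-projective intervals $I_i\subseteq Z_i$. None of these $\prod_i\binom{|Z_i|}{2}$ tests can be omitted.
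\end{corollary}

For $d=2$ each test is the pair of equations \eqref{eq:we}. So a product of zigzags requires exactly as many tests as an ordinary grid of the same size.

These tests cannot be replaced by restrictions to smaller grids. Suppose that every point of $Z$ is minimal or maximal, and let $I$ be obtained from $Z$ by deleting those of its two ends that are maximal. Then $\gr(\kk_I)=Z$. By Corollary~\ref{cor:restr}, a product of such zigzags carries a module that is not rectangle-decomposable, although its restrictions to all proper product subposets are.

\subsection{Commuting operators}

A module over $\mathbb Z^2$ is a bigraded module over $\kk[x,y]$. The next result shows that the theorem of \cite{BLO1} does not depend on the grading.

\begin{corollary}
Let $x,y$ be commuting nilpotent operators on a finite-dimensional vector space $V$. Then $V$ is a direct sum of modules of the form $\kk[x,y]/(x^m,y^n)$ if and only if, for all $i,j\ge0$,
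\[
\Ima (x^iy^j)=\Ima x^i\cap\Ima y^j\qquad\text{and}\qquad\Ker (x^iy^j)=\Ker x^i+\Ker y^j .
\]
\end{corollary}

\begin{proof}
Regard $V$ as a module over $\mathbb N\times\mathbb N$, where the monoid $\mathbb N$ is a category with one object. Necessity follows from Lemma~\ref{lem:easy}.

For the converse, matrices over the first factor are matrices over $\kk[x]$. By the Smith normal form, each is isomorphic to a direct sum of $1\times1$ matrices and of summands of the zero $1\times1$ matrix. On $V$, every polynomial in $x$ acts as a power of $x$ times an invertible operator that commutes with $x$ and $y$. The same holds for the second factor. So the displayed equations imply complete weak exactness.

The lines of $V$ are direct sums of Jordan blocks, whose endomorphism rings have residue field $\kk$. By Theorem~\ref{thm:master} and Lemma~\ref{lem:finite}, each indecomposable summand of $V$ is a summand of the tensor product of the two lines. That product is a direct sum of the indecomposable modules $\kk[x,y]/(x^m,y^n)$.
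\end{proof}

\appendix

\section{Tensor products of indecomposables}\label{app:indec}

The following fact is well known for modules of finite total dimension.

\begin{lemma}\label{lem:indec}
Let $\kk$ be algebraically closed, and let $U_i$ be an indecomposable pfd module over a small category $P_i$ for each $i$. Then $U_1\boxtimes\dots\boxtimes U_d$ is indecomposable.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent endomorphism of the product, and let $\prod Q_i$ be a finite subgrid on which the product is non-zero. Put $W_i=\bigoplus_{p\in Q_i}(U_i)_p$, and let $\Lambda_i$ be the image of $\End(U_i)$ in $\End_\kk(W_i)$. This is a finite-dimensional local algebra, so its residue field is $\kk$. Hence $\bigotimes_i\Lambda_i$ is local.

Contracting $e$ with a vector and a linear form in each factor except the $i$-th gives an endomorphism of $U_i$. So, for every $i$, the action of $e$ on $\bigotimes_j W_j$ lies in $\Lambda_i\otimes\bigotimes_{j\ne i}\End_\kk(W_j)$. The intersection of these subspaces is $\bigotimes_i\Lambda_i$. Thus $e$ is zero on the whole subgrid or the identity on the whole subgrid. Any two points lie in a common finite subgrid, so $e$ is $0$ or $1$.
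\end{proof}

\section{The assumptions of Theorem~\ref{thm:main} are needed}\label{app:hyp}

\begin{example}[Finite dimension]
Regard the epimorphism $\bigoplus_{n\in\mathbb Z}\kk_{[n,\infty)}\to\kk_{\mathbb Z}$ as a module $M$ over $\mathbb Z\times\two$. Its lines are interval-decomposable. Over each finite subset of $\mathbb Z$ the epimorphism splits, because its target becomes free. So the restrictions of $M$ to finite subgrids are rectangle-decomposable, and $M$ is completely weakly exact. However, there is no non-zero morphism from $\kk_{\mathbb Z}$ to the source, so the epimorphism is not regular. Hence $M$ is not a summand of any direct sum of tensor products.
\end{example}

\begin{example}[The field]
Let $L=\kk(\theta)$ be a finite extension with $\theta\notin\kk$. Let $P$ be the four-point poset with two minimal points, each lying below each of two maximal points. Let $U$ have the space $L$ at every point, three identity maps, and multiplication by $\theta$ as its fourth map. As a module over $\kk$, it has endomorphism ring $L$.

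Form the tensor product of $U$ with itself over $L$, and regard it as a module $M$ of $\kk$-vector spaces over $P\times P$. Its matrix squares are rectangle-decomposable over $L$, hence over $\kk$. So $M$ is completely weakly exact. All its lines are isomorphic to $U$, and each horizontal line meets each vertical line in a non-zero space, so $M$ is indecomposable.

It is not a tensor product $U_1\boxtimes U_2$ over $\kk$. Indeed, the indecomposability of the lines would force all the spaces of $U_1$ and $U_2$ to have dimension one, whereas those of $M$ have dimension $[L:\kk]>1$. So item 3 fails over every field that is not algebraically closed.

If $L/\kk$ is purely inseparable, then $\End(U\boxtimes U)=L\otimes_\kk L$ is local. Thus $T^t(M)\cong U\boxtimes U$ is indecomposable, and it has larger dimension than $M$. By Lemma~\ref{lem:finite}, $M$ is not tensor-decomposable. So the extension of scalars in item 2 is needed over every imperfect field.
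\end{example}

\end{document}
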